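# A sandpile group for every matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a matrix-tree theorem which recovers the isomorphism type of a sandpile group from counts of spanning trees. It applies to graphs, regular matroids, and all standard representative matrices. The formula makes no reference to a representation, and we use it to assign to every matroid a finite abelian group whose order is the number of bases. This group is invariant under duality, respects direct sums, and is the usual sandpile group in the regular case. This answers a question of McDonough. We also give a burning algorithm for arbitrary matroids, which shows that every matroid has a series extension satisfying Stanley's $h$-vector conjecture.

## 1. Introduction

The *sandpile group* of a connected graph is the cokernel of its reduced Laplacian, and Kirchhoff's theorem says that its order counts spanning trees. Spanning trees make sense in any matroid, where they are called bases. The group, however, is defined from a matrix. It has been extended to regular matroids (see [BBY]) and to cell complexes [DKM]. McDonough [McD] works with *standard representative matrices* $D$, and constructs maps from the sandpile group $\mathcal S(D)$ to the bases of $D$ for which a basis $B$ of multiplicity $m(B)$ has $m(B)^2$ preimages. He closes by asking whether a sandpile group can reasonably be defined for some class of non-representable matroids.

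Earlier results point in the negative direction. For non-regular oriented matroids, the usual presentations give groups of the wrong order [Tay], and there are too few circuit-cocircuit reversal classes [GY]. Baker, Ding, and Zhuang [BDZ] define a group for sixth-root-of-unity matroids, but its order is the square of the number of bases, and they show that it can depend on the representation.

We answer the question for all matroids. The first step is a matrix-tree theorem for the quotients of the classical group.

**Theorem 1.1** (Matrix-tree theorem modulo $q$). *Let $D$ be a standard representative matrix. For a set $S$ of columns, let $\tau(S)=\sum_{B\supseteq S}m(B)^2$, where $B$ runs over bases. For every positive integer $q$,*
$$|\mathcal S(D)/q\mathcal S(D)|=\gcd_S\; q^{|S|}\tau(S).$$

The numbers on the left determine $\mathcal S(D)$ up to isomorphism. The numbers on the right make sense for any matroid $M$, with $\tau(S)$ the number of bases containing $S$. They always come from a group.

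**Theorem 1.2.** *For every matroid $M$ there is a finite abelian group $\mathcal S(M)$, unique up to isomorphism, such that*
$$|\mathcal S(M)/q\mathcal S(M)|=\gcd_S\; q^{|S|}\tau(S)\qquad\text{for all }q\ge1.$$
*If $M$ has rank $r$ and $n$ elements, then the following hold.*

1. *The order of $\mathcal S(M)$ is the number of bases of $M$.*
2. *If $M$ is regular, then $\mathcal S(M)$ is its usual sandpile group.*
3. *$\mathcal S(M^*)\cong\mathcal S(M)$ and $\mathcal S(M\oplus N)\cong\mathcal S(M)\oplus\mathcal S(N)$.*
4. *$\mathcal S(M)$ can be generated by $\min(r,n-r)$ elements.*
5. *Adding $q$ parallel copies of an element does not change $\mathcal S(M)/q\mathcal S(M)$.*
6. *With $e$ running over the non-loops,*
$$|\mathcal S(M)/q\mathcal S(M)|=\gcd\Big(|\mathcal S(M)|,\ \gcd_e\, q\,|\mathcal S(M/e)/q\mathcal S(M/e)|\Big).$$

*Properties 1 and 6 characterize the assignment $M\mapsto\mathcal S(M)$. If $G$ is any assignment with properties 1 and 5, then $|G(M)/qG(M)|$ divides $|\mathcal S(M)/q\mathcal S(M)|$ for all $M$ and $q$.*

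After an extension of scalars, $\mathcal S(M)$ is the cokernel of a canonical operator on a free module of rank $r$, which plays the role of the Laplacian (Theorem 6.3). Our argument also shows that the group of [BDZ] is independent of the representation at every prime $p\not\equiv1\pmod 3$ (Corollary 5.5).

The closest earlier result that we know is due to Patterson [Pat]: over a field, the multiplicity of a configuration polynomial at a point equals the corank of the corresponding weighted Laplacian. Theorem 1.1 is an arithmetic refinement of that statement. For graphs, the numbers $|\mathcal S/q\mathcal S|$ count bicycles modulo $q$ and were studied by Berman [Ber].

For graphs, the sandpile group has distinguished representatives, the *superstable configurations*. Merino [Mer] used them to prove, for cographic matroids, Stanley's conjecture [Sta] that the $h$-vector of a matroid is a pure $O$-sequence. The conjecture is open even for graphic matroids (see [Oh] for the known cases). Superstables have been generalized to matroids with cycle systems [CDMPY], but all such matroids are regular [DHMOX]. Our last result gives an analogue with no restriction on the underlying simple matroid.

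**Theorem 1.3.** *Let $M$ be a matroid without coloops whose series classes have sizes $k_1,\dots,k_n$, where $k_i\ge k_{i+1}+\dots+k_n$ for all $i$. Then the $h$-vector of $M$ is a pure $O$-sequence. In particular, every matroid has a series extension, and every graph has a subdivision, which satisfies Stanley's conjecture.*

We do not construct a natural bijection between $\mathcal S(M)$ and the bases of a general matroid, and we do not settle Stanley's conjecture for arbitrary series classes.

Sections 2 and 3 contain notation and background. We prove Theorem 1.1 in Section 4 and Theorem 1.2 in Section 5. Section 6 constructs the Laplacian. Section 7 gives the burning algorithm and proves Theorem 1.3. Section 8 lists some open questions.

## 2. Notational Conventions

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. The letter $p$ is always a prime, and $v_p$ is the $p$-adic valuation, with $v_p(0)=\infty$. The valuation of a polynomial is the least valuation of its coefficients, and the *content* of an integer polynomial is the gcd of its coefficients. By Gauss's lemma, valuations add and contents multiply when polynomials are multiplied.

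For variables $z=(z_1,\dots,z_n)$, we write $z^S=\prod_{e\in S}z_e$ and $Z=\operatorname{diag}(z_1,\dots,z_n)$. The all-ones vector is $\mathbf 1$. Unless stated otherwise, matroids have ground set $[n]$ and rank $r$. Matroid terminology follows [Oxl].

## 3. Background and definitions

**Definition 3.1.** A *standard representative matrix* is an $r\times n$ integer matrix $D$ whose first $r$ columns form the identity matrix. Its *sandpile group* is
$$\mathcal S(D)=\mathbb Z^n/\big(\operatorname{im}_{\mathbb Z}(D^T)\oplus\ker_{\mathbb Z}(D)\big).$$
A *basis* is a set $B$ of $r$ columns whose determinant is nonzero, and its *multiplicity* $m(B)$ is the absolute value of this determinant.

The map $D:\mathbb Z^n\to\mathbb Z^r$ is onto, and it sends $\operatorname{im}_{\mathbb Z}(D^T)$ onto the image of the *Laplacian* $L=DD^T$. Therefore
$$\mathcal S(D)\cong\mathbb Z^r/L\mathbb Z^r.\tag{1}$$
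After reordering its elements, a regular matroid is represented by a standard representative matrix with all multiplicities equal to $1$. Its usual sandpile group is the sandpile group of this matrix.

The next definition lets us treat matrices and matroids together.

**Definition 3.2.** A *weighted matroid* is a matroid $M$ with a positive integer $w(B)$ attached to each basis, such that these integers have gcd $1$. We set
$$f(x)=\sum_B w(B)x^B,\qquad \tau(S)=\sum_{B\supseteq S}w(B),\qquad c_q(M)=\gcd_{S\subseteq[n]} q^{|S|}\tau(S).$$

An ordinary matroid has $w=1$, and a standard representative matrix has $w=m^2$. In the dual, the complement of $B$ has weight $w(B)$. In a direct sum, weights multiply. Expanding $f$ gives
$$f(\mathbf 1+qz)=\sum_S q^{|S|}\tau(S)z^S,\tag{2}$$
so $c_q(M)$ is the content of $f(\mathbf 1+qz)$.

**Lemma 3.3.** *The number $c_q(M)$ is the gcd of the values of $f$ on $(1+q\mathbb Z)^n$. It is also the gcd of the values of $f$ on $\{1,q+1\}^n$.*

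*Proof.* By (2), $c_q(M)$ divides all of these values. The polynomial in (2) has degree at most one in each variable. By inclusion-exclusion, each of its coefficients is an integer combination of its values on $\{0,1\}^n$. ∎

**Lemma 3.4.** *Suppose $g:\mathbb N\to\mathbb N$ is concave and eventually constant, with $g(0)=0$. Up to isomorphism, there is a unique finite abelian $p$-group $G$ with $|G/p^sG|=p^{g(s)}$ for all $s$.*

*Proof.* For $G=\bigoplus_i\mathbb Z/p^{a_i}$, the required condition is
$$g(s)=\sum_i\min(a_i,s).\tag{3}$$
Equivalently, for each $s\geq 1$, exactly $g(s)-g(s-1)$ of the $a_i$ are at least $s$. These differences are weakly decreasing and eventually zero, so they determine a unique multiset of positive integers $a_i$. ∎

Consequently, a finite abelian group $G$ is determined by the orders $|G/qG|$.

## 4. A Matrix-Tree Theorem Modulo $q$

We work one prime at a time. For later use, we allow more general coefficients than Theorem 1.1 needs.

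Let $R$ be a discrete valuation ring with uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. Fix a ring automorphism $a\mapsto\bar a$ of $R$ of order at most two. It preserves $v$, so it acts on the residue field. We write $D^\dagger$ for the conjugate transpose of $D$.

**Proposition 4.1.** *Let $D$ be an $r\times n$ matrix over $R$ which has rank $r$ modulo $\pi$. Suppose that $L=DD^\dagger$ is nonsingular, with Smith normal form $\operatorname{diag}(\pi^{a_1},\dots,\pi^{a_r})$. If $q\in R$ has valuation $s<\infty$, then*
$$v\big(\det(L+qDZD^\dagger)\big)=\sum_{i=1}^r\min(a_i,s).$$

*Proof.* Choose $U,V\in GL_r(R)$ with $ULV=\operatorname{diag}(\pi^{a_i})$. Let $Y$ be obtained from
$$U(L+qDZD^\dagger)V=\operatorname{diag}(\pi^{a_i})+q\,UDZD^\dagger V$$
by dividing row $i$ by $\pi^{\min(a_i,s)}$ for each $i$. The entries of $Y$ lie in $R[z]$. We must show that $\det Y$ is nonzero modulo $\pi$.

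Let $J=\{i: a_i\ge s\}$. For $i\notin J$, row $i$ of $Y$ reduces to the $i$th unit vector. Write $U_J$ for the rows of $U$ indexed by $J$, and $V_J$ for the columns of $V$ indexed by $J$. Then
$$\det Y\equiv\det\big(C+u\,U_JDZD^\dagger V_J\big)\pmod\pi,$$
where $C$ is a constant diagonal matrix and $u=q/\pi^s$ is a unit. If $J$ is empty, we are done. Otherwise, the part of degree $|J|$ in $z$ is a unit times $\det(U_JDZD^\dagger V_J)$. It is enough to show that this determinant is nonzero modulo $\pi$.

This is where we use the symmetry of $L$. Consider
$$W=\{y\in R^r: Ly\equiv0 \pmod{\pi^s}\}.$$
A vector $Vy'$ lies in $W$ exactly when $\pi^{s-a_i}$ divides $y'_i$ for each $i\notin J$. Thus the columns of $V_J$ give a basis for the image of $W$ in $(R/\pi)^r$. In the same way, the rows of $U_J$ give a basis for the reductions of the row vectors $y''$ with $y''L\equiv0\pmod{\pi^s}$.

Since $L^\dagger=L$, these row vectors are exactly the conjugate transposes of the elements of $W$. Hence
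$$V_J\equiv U_J^\dagger G\pmod\pi$$
for a matrix $G$ which is invertible modulo $\pi$.

Put $K=U_JD$, and write $K_S$ for its restriction to the columns in $S$. By the Cauchy–Binet formula,
$$\det(U_JDZD^\dagger V_J)\equiv\det(G)\det(KZK^\dagger)=\det(G)\sum_{|S|=|J|}\det(K_S)\,\overline{\det(K_S)}\;z^S.$$
Both $U_J$ and $D$ have full row rank modulo $\pi$, so $K$ does as well. Therefore some $\det(K_S)$ is a unit. The coefficient of the corresponding monomial $z^S$ is then a unit. ∎

*Proof of Theorem 1.1.* By the Cauchy–Binet formula, $\det(D\operatorname{diag}(x)D^T)=f(x)$. In particular, $\det L=f(\mathbf 1)>0$ and
$$f(\mathbf 1+qz)=\det(L+qDZD^T).$$
The matrix $D$ has rank $r$ modulo every prime. Apply Proposition 4.1 with $R=\mathbb Z_p$ and the trivial automorphism. By (2), the left side is $v_p(c_q)$. By (1) and (3), the right side is $v_p(|\mathcal S(D)/q\mathcal S(D)|)$. This holds for every $p$. ∎

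**Example 4.2.** The complete graph $K_4$ has $16$ spanning trees. Each edge lies in $8$ of them, and each pair of edges lies in $3$ or $4$. Thus
$$c_2=\gcd(16,16,12,16,8)=4,\qquad c_4=\gcd(16,32,48,64,64)=16.$$
The only group of order $16$ with quotients of these sizes is $(\mathbb Z/4)^2$, which is the sandpile group of $K_4$.

**Remark 4.3.** For a connected graph, Lemma 3.3 restates Theorem 1.1 as follows. Consider all graphs obtained by replacing some of the edges with $q+1$ parallel copies. The gcd of their numbers of spanning trees is $|\mathcal S/q\mathcal S|$.

## 5. Constructing the Sandpile Group of a Matroid

Let $M$ be a weighted matroid. For a prime $p$ and a real number $s\ge0$, set
$$g_p(s)=\min_S\big(v_p(\tau(S))+s|S|\big).\tag{4}$$
Then $v_p(c_q(M))=g_p(v_p(q))$.

**Proposition 5.1.** *Up to isomorphism, there is a unique finite abelian group $G$ with $|G/qG|=c_q(M)$ for all $q\ge 1$. It has order $\sum_Bw(B)$ and can be generated by $r$ elements.*

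*Proof.* The function $g_p$ is a minimum of affine functions, so it is concave, and it takes $\mathbb N$ to $\mathbb N$. Some basis $B$ has weight prime to $p$. Taking $S=B$ in (4) gives $g_p(0)=0$ and $g_p(1)\le r$. For large $s$, the minimum is attained at $S=\emptyset$ and equals $v_p(\sum_Bw(B))$.

Lemma 3.4 now gives a unique Sylow $p$-subgroup. It has the required order and needs $g_p(1)\le r$ generators. It is trivial for all but finitely many $p$, and $G$ is the direct sum of these groups. ∎

**Definition 5.2.** The group in Proposition 5.1 is the *sandpile group* $\mathcal S(M)$.

By Theorem 1.1, this agrees with Definition 3.1 for every standard representative matrix.

*Proof of Theorem 1.2.* Existence, uniqueness, and property 1 follow from Proposition 5.1. Property 2 follows from Theorem 1.1.

For property 3, let $\tau^*$ be the function $\tau$ of the dual matroid. It counts the bases of $M$ which avoid a given set, so
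$$\tau^*(S)=\sum_{S'\subseteq S}(-1)^{|S'|}\tau(S').$$
Hence $c_q(M)$ divides $q^{|S|}\tau^*(S)$ for every $S$, and so it divides $c_q(M^*)$. By symmetry, the two numbers are equal. The polynomial $f$ of a direct sum is the product of the polynomials of the summands. By Gauss's lemma, $c_q(M\oplus N)=c_q(M)c_q(N)$. Both isomorphisms follow from uniqueness.

Property 4 follows from Proposition 5.1 and duality.

For property 5, let $M'$ be obtained by adding $q$ parallel copies of $e$. Its polynomial is obtained from $f$ by replacing $x_e$ with a sum of $q+1$ variables. Suppose $q'$ divides $q$. As these variables range over $1+q'\mathbb Z$, so does their sum. Lemma 3.3 gives $c_{q'}(M')=c_{q'}(M)$. These numbers, for $q'$ dividing $q$, determine the quotient by $q$.

For property 6, note that $\tau(S)=0$ if $S$ contains a loop. If $e\in S$ is not a loop, then $\tau(S)$ is the number of bases of $M/e$ containing $S\setminus e$. Therefore the gcd of $q^{|S|}\tau(S)$ over all $S$ containing $e$ is $q\,c_q(M/e)$. The remaining term is $\tau(\emptyset)=|\mathcal S(M)|$.

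Properties 1 and 6 determine all of the orders $|\mathcal S(M)/q\mathcal S(M)|$ by induction on the rank, so they characterize the assignment.

Finally, suppose $G$ has properties 1 and 5. For $x\in\{1,q+1\}^n$, let $M^x$ be obtained by replacing each element $e$ with $x_e$ parallel copies. Then $G(M)/qG(M)$ is isomorphic to a quotient of $G(M^x)$, which has order $f(x)$. By Lemma 3.3, $|G(M)/qG(M)|$ divides $c_q(M)$. ∎

Each basis has $r$ elements, so $r|\mathcal S(M)|=\sum_e|\mathcal S(M/e)|$, where $e$ runs over the non-loops. Together with property 6, this gives a statement about classical sandpile groups.

**Corollary 5.3.** *The sandpile group of a connected graph is determined by the number of vertices and the multiset of sandpile groups of its contractions by a single non-loop edge.*

**Example 5.4.** In the Fano matroid, an independent set of size $0,1,2,3$ lies in $28,12,4,1$ bases, respectively. Thus $g_2(1)=g_2(2)=2$, and
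$$\mathcal S(F_7)\cong\mathbb Z/2\oplus\mathbb Z/14.$$

Now let $M$ be a non-Desarguesian projective plane of order $9$. This matroid is not representable over any field. The four counts are
$$3^5\cdot5\cdot7\cdot13,\qquad 3^6\cdot5,\qquad 3^4,\qquad 1.$$
Here $g_3(s)=\min(5,3s)$, so
$$\mathcal S(M)\cong\mathbb Z/3\oplus\mathbb Z/9\oplus\mathbb Z/4095.$$

We can also compare $\mathcal S(M)$ with the group of Baker, Ding, and Zhuang. Let $\omega$ be a primitive sixth root of unity. Suppose $M$ is represented by an $r\times n$ matrix $D$ whose nonzero minors are all powers of $\omega$. Their *Jacobian* $\operatorname{Jac}(D)$ is isomorphic to the cokernel of $DD^\dagger$ over $\mathbb Z[\omega]$ (see [BDZ, Section 3]).

**Corollary 5.5.** *For $p\not\equiv1\pmod3$, the abelian groups $\operatorname{Jac}(D)$ and $\mathcal S(M)\oplus\mathcal S(M)$ have isomorphic Sylow $p$-subgroups. In particular, this Sylow subgroup does not depend on $D$.*

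*Proof.* There is a single prime of $\mathbb Z[\omega]$ above $p$. The localization $R$ at this prime is therefore a discrete valuation ring preserved by complex conjugation. The nonzero maximal minors of $D$ are units of absolute value $1$. Hence $D$ has rank $r$ modulo $\pi$, and $\det(D\operatorname{diag}(x)D^\dagger)=f(x)$.

Let $q$ be a power of $p$. By Proposition 4.1, the $R$-modules $\operatorname{Jac}(D)/q\operatorname{Jac}(D)$ and $R/c_q(M)R$ have the same length. Since $c_q(M)$ is a power of $p$, both have order $c_q(M)^2$. Now apply Lemma 3.4. ∎

The restriction on $p$ cannot simply be dropped. In [BDZ], two representations of one matroid have nontrivial invariant factors $(21,147)$ and $(3,1029)$. These differ exactly at $p=7$.

## 6. A Laplacian for Every Matroid

Definition 5.2 specifies a group up to isomorphism. In this section we realize it as a cokernel, without making any choices, at the cost of enlarging the scalars.

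Let $A$ be the ring of fractions $h_1/h_2$ with $h_1,h_2\in\mathbb Z[z]$ and $h_2$ of content $1$. Every nonzero element of $A$ is an integer times a unit. Thus $A$ is a principal ideal domain whose primes are the rational primes. In particular, $G\mapsto A\otimes G$ is a bijection from isomorphism classes of finite abelian groups to isomorphism classes of finitely generated torsion $A$-modules.

Let $M$ be a weighted matroid of positive rank. The polynomial $f(z)$ is a unit of $A$, so we can define
$$\chi(t)=\frac{f(\mathbf 1+tz)}{f(z)}\in A[t].$$
This polynomial is monic of degree $r$.

**Lemma 6.1.** *The polynomial $\chi$ is squarefree over $\mathbb Q(z)$.*

*Proof.* Otherwise, by Gauss's lemma, $h^2$ divides $f(\mathbf 1+tz)$ for some irreducible $h\in\mathbb Q[z,t]$. Since $f(\mathbf 1)\ne0$, the factor $h$ is not a multiple of $t$. It is therefore a nonunit of $\mathbb Q[z,t^{\pm1}]$.

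Apply the automorphism $z\mapsto z/t$ of this ring. We find that $f(\mathbf 1+z)$ is divisible by the square of a nonunit. But $f(\mathbf 1+z)$ does not involve $t$, and it has degree at most one in each $z_e$. This is a contradiction. ∎

It follows that $\mathbb Q(z)[t]/(\chi)$ is a product of finite separable extensions of $\mathbb Q(z)$. The integral closure $\mathcal O_M$ of $A$ in this algebra is a product of Dedekind domains, and it is a free $A$-module of rank $r$.

**Definition 6.2.** The *Laplacian* of $M$ is multiplication by the class $\lambda$ of $t$ on $\mathcal O_M$.

Its determinant is $\pm\chi(0)$, which is a unit times $\sum_Bw(B)$. An isomorphism of weighted matroids relabels the variables $z_e$, and so induces a semilinear isomorphism commuting with the Laplacians.

**Theorem 6.3.** *As $A$-modules, $\mathcal O_M/\lambda\mathcal O_M\cong A\otimes\mathcal S(M)$.*

*Proof.* Fix $p$. Extend the valuation $v_p$ from $\mathbb Z[z]$ to an algebraic closure of $\mathbb Q(z)$, and let $\lambda_1,\dots,\lambda_r$ be the roots of $\chi$. For rational $s\ge0$, compute the valuation of
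$$\chi(p^st)=\prod_i(p^st-\lambda_i)$$
using (2) on the left and Gauss's lemma on the right. This gives
$$g_p(s)=\sum_{i=1}^r\min(v_p(\lambda_i),s).\tag{5}$$

Let $P$ be a prime of $\mathcal O_M$ above $p$, with normalized valuation $v_P$, ramification index $e_P$, and residue degree $f_P$. Exactly $e_Pf_P$ of the homomorphisms $\lambda\mapsto\lambda_i$ induce $P$, and for these $v_p(\lambda_i)=v_P(\lambda)/e_P$ (see [Ser, Chapter II, §3]). For an integer $s\geq 0$, the length of $\mathcal O_M/(\lambda,p^s)$ over $A$ is therefore
$$\sum_Pf_P\min(v_P(\lambda),se_P)=\sum_i\min(v_p(\lambda_i),s)=g_p(s).$$
This is also the length of $A\otimes(\mathcal S(M)/p^s\mathcal S(M))$. As in Lemma 3.4, these lengths determine a finitely generated torsion module. ∎

We call the rational numbers $v_p(\lambda_i)$ the *slopes* of $M$ at $p$. They detect the failure of regularity.

**Corollary 6.4.** *A matroid is regular if and only if all slopes of all its minors of positive rank are integers.*

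*Proof.* Let $M$ be regular, and let $a_1,\dots,a_r$ be the $p$-adic valuations of the invariant factors of $DD^T$ for a representation $D$ with all multiplicities $1$. Apply Proposition 4.1 over $\mathbb Z_p[p^{1/N}]$ for each $N$. We get $g_p(s)=\sum_i\min(a_i,s)$ for all rational $s\ge0$. By (5), the slopes are the integers $a_i$. Minors of regular matroids are regular, so one direction follows.

By Tutte's theorem (see [Oxl]), a non-regular matroid has a minor isomorphic to $U_{2,4}$, $F_7$, or $F_7^*$. For $U_{2,4}$, the nonzero values of $\tau$ are $6,3,1$, so $g_3(s)=\min(1,2s)$. For $F_7$, Example 5.4 gives $g_2(s)=\min(2,3s)$. The formula for $\tau^*$ in Section 5 shows that $g_p$ is invariant under duality, so $F_7^*$ has the same $g_2$. By (5), these three matroids have slopes $1/2$, $2/3$, and $2/3$, respectively. ∎

## 7. Superstable Configurations

A finite set $\Gamma\subset\mathbb N^r$ is an *order ideal* if it is closed under decreasing coordinates. It is *pure* if its maximal elements all have the same degree $|x|=\sum_ix_i$. A *pure $O$-sequence* counts the elements of each degree in a pure order ideal.

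Let $M$ be a loopless matroid and let $k=(k_1,\dots,k_n)$ be a vector of positive integers. Write $k(X)=\sum_{e\in X}k_e$. Let $M^k$ be obtained by replacing each $e$ with $k_e$ parallel copies, and let $d=k([n])-r$. The $h$-vector $(h_0,\dots,h_d)$ of the dual of $M^k$ is given by an evaluation of the Tutte polynomial:
$$\sum_ih_iy^{d-i}=T_{M^k}(1,y)=\sum_{X\text{ spans }M^k}(y-1)^{|X|-r}.\tag{6}$$

**Definition 7.1** (Burning algorithm). A *state* is a pair $(F,R)$, where $F$ is a flat of $M$ and $R\subseteq[n]\setminus F$. If $R$ is nonempty, the *leader* is $e=\min R$ and the *offered class* is $K=R\cap F^+$, where $F^+=\operatorname{cl}(F\cup e)$.

Starting from a state in which $F$ has rank $r-j$, we process the coordinates of a vector in $\mathbb N^j$ in order. Let $a$ be the value of the current coordinate.

- If $R$ is empty, the algorithm fails.
- If $a\ge k(K)$, we *skip* $K$. Subtract $k(K)$ from $a$ and move to $(F,R\setminus K)$.
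- If $a<k(K)$, we *select* $K$. Move to $(F^+,R\setminus K)$ and go on to the next coordinate.

Let $\Gamma(F,R)$ be the set of vectors for which the algorithm does not fail. The elements of $\Gamma=\Gamma(\emptyset,[n])$ are the *superstable configurations*.

This is deletion-contraction on whole parallel classes. Related decompositions appear in [Cha] and [CKV], and for uniform matroids $\Gamma$ is the order ideal of [CV]. The new point will be Proposition 7.3.

**Lemma 7.2.** *For every $k$, the set $\Gamma$ has $h_i$ elements of degree $i$. Every element of $\Gamma$ lies below an element of $\Gamma$ of degree $d$.*

*Proof.* For a state in which $F$ has rank $r-j$, define
$$\Phi(F,R)=\sum_{x\in\Gamma(F,R)}y^{k(R)-j-|x|},\qquad \Psi(F,R)=\sum_X(y-1)^{|X|-j},$$
where $X$ runs over the sets of copies of elements of $R$ which span together with $F$. Both sums equal $1$ if $j=0$. Both vanish if $j>0$ and $R=\emptyset$. In the remaining cases, both satisfy the recursion
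$$\Phi(F,R)=\Phi(F,R\setminus K)+\frac{y^{k(K)}-1}{y-1}\,\Phi(F^+,R\setminus K).$$
For $\Phi$, separate the vectors according to whether $K$ is skipped. For $\Psi$, separate the sets according to whether they contain a copy of an element of $K$. By induction on $|R|$, we have $\Phi=\Psi$. The first claim follows from (6).

Given $x\in\Gamma$, increase each coordinate until its value at the moment of selection is $k(K)-1$. The algorithm makes the same moves as before. Each element of $[n]$ lies in exactly one skipped or selected class, so the new vector has degree $k([n])-r=d$. ∎

**Proposition 7.3.** *If $k_e\ge k_{e+1}+\dots+k_n$ for all $e$, then $\Gamma(F,R)$ is an order ideal for every state.*

*Proof.* We use induction on $|R|$. The case $R=\emptyset$ is trivial. Let $x=(x_1,\dots,x_j)\in\Gamma(F,R)$ and let $x'\le x$. If the two vectors both skip or both select the first offered class, the inductive hypothesis applies. We may therefore assume that $x'$ selects this class and $x$ skips it.

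Let $e_1<\dots<e_j$ be the leaders of the classes selected by $x$, and let $(F_i,R_i)$ be its state after the $i$th selection. Every element of $R_i$ is larger than $e_i$. Since $x$ does not fail,
$$x'_{i+1}\le x_{i+1}<k(R_i)\le k_{e_i}\qquad(1\le i<j).\tag{7}$$

Say that $x'$ is *greedy through $i$* if it makes its first $i$ selections without skipping any class. Its state is then $(F_i',R\setminus F_i')$, for a flat $F_i'$ of the same rank as $F_i$. We know that $x'$ is greedy through $1$. If it is greedy through $j$, we are done. Suppose that it is greedy through some $i<j$.

**Case 1) $R\setminus F'_i$ has an element that is at most $e_i$.**

The next leader offered to $x'$ is at most $e_i$. The sequence $k$ is weakly decreasing, so the offered class $K$ has $k(K)\ge k_{e_i}$. By (7), it is selected. Thus $x'$ is greedy through $i+1$, and we repeat the argument.

**Case 2) Every element of $R$ that is at most $e_i$ lies in $F_i'$.**

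The flat $F_i'$ contains $F$ and $e_1,\dots,e_i$, so it contains $F_i$. The two flats have the same rank, so they are equal.

Consider a class skipped by $x$ before its $i$th selection. Its leader $e$ lies in $R$ and is less than $e_i$, so $e\in F_i$. The class is contained in $\operatorname{cl}(F_i\cup e)=F_i$. Hence $R_i=R\setminus F_i$, and the two vectors have reached the same state.

Since $|R_i|<|R|$, the inductive hypothesis gives $(x'_{i+1},\dots,x'_j)\in\Gamma(F_i,R_i)$. Therefore $x'\in\Gamma(F,R)$. ∎

*Proof of Theorem 1.3.* The dual of the given matroid is loopless, with parallel classes of sizes $k_1,\dots,k_n$. Apply the construction to its simplification. By Lemma 7.2 and Proposition 7.3, $\Gamma$ is a pure order ideal whose degree sequence is the required $h$-vector.

For the last statement, replace the $e$th element of an arbitrary matroid by $2^{n-e}$ elements in series. Coloops only append zeros to the $h$-vector, so they can be removed. The dual of what remains has the form $M^k$ with $k$ as in Proposition 7.3. For a graph, this operation is subdivision of the edges. ∎

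**Example 7.4.** For $M=U_{2,3}$ and $k=(2,1,1)$, we obtain
$$\Gamma=\{(0,0),(1,0),(0,1),(1,1),(2,0)\},$$
with degree sequence $(1,2,2)$.

Some hypothesis on $k$ is needed in Proposition 7.3. Let $M$ be the direct sum of a four-point line $\{1,3,4,5\}$ and a coloop $2$, and let $k=\mathbf 1$. Then $(1,1,0)\in\Gamma$, but $(0,1,0)\notin\Gamma$.

**Remark 7.5.** Let $b$ be the number of bases of $M$, and take $k_e=(1+b^2)^{n-e}$. Then Proposition 7.3 applies. By property 5 of Theorem 1.2,
$$\mathcal S(M^k)/b^2\mathcal S(M^k)\cong\mathcal S(M).$$
This quotient is killed by $b$, so it is the sum of the Sylow subgroups of $\mathcal S(M^k)$ at the primes dividing $b$. Thus every loopless matroid has a parallel extension whose superstables form a pure order ideal and whose sandpile group contains $\mathcal S(M)$ as a direct summand.

## 8. Further Questions

For a standard representative matrix, the tilings of [McD] connect the elements of the group with the bases. Theorem 1.2 provides a group of the right order in general, but it does not provide such a map.

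**Question 8.1.** Given an oriented matroid with a generic extension and a generic lifting, is there a natural simply transitive action of $\mathcal S(M)$ on its bases?

Corollary 5.5 leaves out the primes which split in $\mathbb Z[\omega]$. For $3$-connected matroids, the Jacobian is independent of the representation [BDZ].

**Question 8.2.** Is $\operatorname{Jac}(D)\cong\mathcal S(M)\oplus\mathcal S(M)$ for every $3$-connected sixth-root-of-unity matroid?

Lemma 7.2 holds for all multiplicities, and only Proposition 7.3 uses their growth.

**Question 8.3.** For which $M$ and $k$ can the leaders and coordinates in the burning algorithm be chosen adaptively so that $\Gamma$ is an order ideal?
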